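\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate,thm-restate,geometry}

\title{Lichnerowicz vanishing for maximal Roe algebras\\ without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathcal H}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\ind}{ind}

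\begin{document}
\maketitle

\begin{abstract}
Guo, Xie and Yu proved that the maximal higher index of a spin manifold with uniformly positive scalar curvature vanishes, provided that the manifold has bounded Riemannian geometry and the group action satisfies a uniformity condition.
We remove both hypotheses: for every complete manifold and every proper isometric action, the index vanishes in every $C^*$-completion of the equivariant Roe algebra.
The proof rests on a description of the maximal norm by isometries of finite propagation.
This description also solves a problem of Schick and Seyedhosseini on the maximal Roe algebra of a subspace.
Finally, we construct a manifold of uniformly positive scalar curvature whose Roe algebra has no maximal $C^*$-norm.
\end{abstract}

\section{Introduction}
Gong, Wang and Yu \cite{GWY08} introduced the \emph{maximal Roe algebra}, the completion of the algebraic Roe algebra in its largest $C^*$-norm.
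It is more functorial than the usual, reduced, completion, and the index theory of Chang, Weinberger and Yu \cite{CWY20} is built on it.
For geometric applications one needs the Lichnerowicz theorem in this setting: if a group $\Gamma$ acts properly on a complete spin manifold $M$ of uniformly positive scalar curvature, then the index of the Dirac operator $D$ should vanish in $K_*(C^*_{\max}(M)^\Gamma)$.
For the reduced completion this holds because $D$ is invertible on $L^2$.
That argument does not transfer, since already for spaces of bounded geometry the two norms differ unless the space has property A \cite{FLZ26}.

Schick and Seyedhosseini \cite{SS21} pointed out that the maximal statement had been used without proof, and they worked with a smaller completion instead.
Guo, Xie and Yu \cite[Theorem 1.1]{GXY23} then proved it under two hypotheses.
The first is that $M$ has positive injectivity radius, and that its curvature tensor is bounded together with all covariant derivatives.
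The second \cite[Assumption 2.6]{GXY23} is that the translates $gN$ of a basic domain $N$ satisfy $d(N,gN)\to\infty$ as $g\to\infty$.
This fails, for instance, for non-uniform lattices acting on hyperbolic space.
There is also a maximal index theory for operators that are invertible outside a cocompact set, due to Guo, Hochs and Mathai \cite{GHM21}.
As far as we know, the vanishing problem for general complete manifolds has remained open, even for the trivial group.

In this article we solve it, with no condition on the geometry or on the action.
The obstacle is that the estimates of the maximal norm in \cite{GWY08,GXY23} count points in balls, and are not available without bounded geometry.
We replace them by the \emph{dilation norm} $\norm T_d$ (see Definition \ref{def-dilation}).
This is the infimum of the constants $C$ such that $T=CW^*V$ for equivariant isometries $V,W$ of finite propagation.
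It dominates every $C^*$-norm on the algebraic Roe algebra $\C[X]^\Gamma$ of a proper metric space $X$.
Completing the operators of finite dilation norm gives a $C^*$-algebra $C^*_d(X)^\Gamma$, which therefore maps to every $C^*$-completion of $\C[X]^\Gamma$.
If $X$ has bounded geometry in the coarse sense (see Definition \ref{def-bg}), it is the maximal Roe algebra.

\begin{restatable*}{theorem}{normformula}\label{thm-norm}
Let $X$ be a proper metric space of bounded geometry, with any proper isometric action of a countable group $\Gamma$.
Then the maximal norm on $\C[X]^\Gamma$ is finite and equal to the dilation norm.
In particular, $C^*_{\max}(X)^\Gamma=C^*_d(X)^\Gamma$.
\end{restatable*}

For a closed invariant subset $Y\subseteq X$, one wants to identify the $K$-theory of the Roe algebra of $Y$ with that of the ideal of operators on $X$ supported near $Y$.
For maximal completions over spaces of bounded geometry, this is done in \cite[Theorem 2.12]{SS21} when $Y$ is cocompact and the action is free and satisfies a further condition.
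The remark following that theorem poses the problem of treating arbitrary pairs and arbitrary free and proper actions.
The next theorem does so, and does not need freeness.

\begin{restatable*}{theorem}{subspaces}\label{thm-subspace}
Let a countable group $\Gamma$ act properly and isometrically on a proper metric space $X$, and let $Y\subseteq X$ be non-empty, closed and invariant.
The inclusion identifies $C^*_d(Y)^\Gamma$ with a full corner of $C^*_d(Y\subseteq X)^\Gamma$, and so induces an isomorphism in $K$-theory.
In particular, if $X$ has bounded geometry, then
\[K_*(C^*_{\max}(Y)^\Gamma)\cong K_*(C^*_{\max}(Y\subseteq X)^\Gamma).\]
\end{restatable*}

In Section \ref{sec-calculus} we show that on every complete manifold, $D$ has a functional calculus with values in $C^*_d(M)^\Gamma$, and defines a regular self-adjoint operator on a natural Hilbert module.
In particular it has an index $\ind(D)\in K_*(C^*_d(M)^\Gamma)$.
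Our main result is the following.
Its second part is the maximal version of Roe's partial vanishing theorem \cite{Roe16}.

\begin{restatable*}{theorem}{vanishing}\label{thm-vanishing}
Let $M$ be a complete Riemannian $n$-manifold with a proper isometric action of a countable group $\Gamma$ and an equivariant spin structure.
Let $D$ be its Dirac operator.
\begin{enumerate}[(i)]
\item If $M$ has uniformly positive scalar curvature, then $\ind(D)=0$ in $K_n(C^*_d(M)^\Gamma)$.
Hence the index vanishes in every $C^*$-completion of $\C[M]^\Gamma$, including the maximal one whenever it exists.
\item If the scalar curvature is uniformly positive outside a non-empty closed invariant set $Y$, then $\ind(D)$ lies in the image of $K_n(C^*_d(Y)^\Gamma)$.
\end{enumerate}
\end{restatable*}

The last section shows that the words ``whenever it exists'' cannot be left out.

\begin{restatable*}{theorem}{nomax}\label{thm-nomax}
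There is a complete connected spin $4$-manifold $M$ with $\Sc\geq1$, and an operator $T\in\C[M]$, such that $\norm T_{\max}=\infty$.
\end{restatable*}

\section{Preliminaries on Roe algebras}

Throughout, $X$ is a proper metric space and $\Gamma$ is a countable discrete group acting on it properly and isometrically.
Balls $B(x,r)$ and neighbourhoods $N_r(Y)$ are closed.
General references for this section are \cite{HR00,WY20}.

\begin{definition}
A \emph{module} over $X$ is a separable Hilbert space $H$ with a non-degenerate representation of $C_0(X)$ and a covariant unitary representation $g\mapsto U_g$ of $\Gamma$.
We extend the first representation to the bounded Borel functions.
Let $T\colon H\to H'$ be a bounded operator between modules.
\begin{enumerate}[(i)]
\item It has \emph{propagation at most $R$} if $1_AT1_B=0$ for all Borel sets $A,B$ with $d(A,B)>R$.
\item It is \emph{controlled} if it is equivariant and has finite propagation.
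\item It is \emph{locally compact} if $1_BT$ and $T1_B$ are compact for all bounded Borel sets $B$.
\end{enumerate}
We write $\C[X;H]^\Gamma$ for the $*$-algebra of locally compact controlled operators on $H$.
\end{definition}

Sums, products and adjoints of controlled operators are controlled.
A product of controlled operators is locally compact as soon as one factor is.

Call a module \emph{absorbing} if every module admits a controlled isometry into it.
For a non-empty closed invariant set $Y\subseteq X$, choose a countable dense invariant subset $Z_Y\subseteq Y$ and put
\[\H_Y=\ell^2(Z_Y)\otimes\ell^2(\Gamma)\otimes\ell^2(\N).\]
Functions act on the first factor and $\Gamma$ acts on the first two.
This is a module over $Y$, and hence also over $X$.

\begin{lemma}\label{lem-absorb}
Let $H$ be a module over $X$ and let $r\geq0$.
There is a controlled operator $V\colon H\to\H_Y$ with $V^*V=1_{N_r(Y)}$.
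In particular, $\H_X$ is absorbing.
\end{lemma}
\begin{proof}
Enumerate $Z_Y$ as $y_1,y_2,\ldots$ and let $B_i=B(y_i,r+1)\cap N_r(Y)$.
The invariant Borel sets $A_i=\Gamma B_i\setminus\bigcup_{j<i}\Gamma B_j$ partition $N_r(Y)$.
By properness, the invariant function $n_i(x)=\#\{g\mid g^{-1}x\in B_i\}$ is finite, and it is positive on $A_i$.
So the functions $\chi_i=n_i^{-1/2}1_{A_i\cap B_i}$ satisfy $\sum_{i,g}\chi_i(g^{-1}x)^2=1_{N_r(Y)}(x)$.
Choose isometries $J_i\colon H\to\ell^2(\N)$ with pairwise orthogonal ranges, and define
\[V\xi=\sum_{i,g}\delta_{gy_i}\otimes\delta_g\otimes J_i\chi_iU_g^*\xi.\]
The summands are orthogonal, so $V^*V=1_{N_r(Y)}$.
The operator $V$ is equivariant and has propagation at most $r+1$.
\end{proof}

\begin{definition}
The \emph{algebraic Roe algebra} is $\C[X]^\Gamma=\C[X;\H_X]^\Gamma$.
The \emph{maximal norm} of $T\in\C[X]^\Gamma$ is $\norm T_{\max}=\sup_\pi\norm{\pi(T)}$, where $\pi$ runs over the $*$-representations of $\C[X]^\Gamma$ by bounded operators.
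If it is finite for all $T$, the completion is denoted by $C^*_{\max}(X)^\Gamma$.
\end{definition}

The admissible, or ample, modules used in the literature are absorbing and give isomorphic algebras, see \cite[Chapters 4 and 5]{WY20}.
We omit $\Gamma$ from the notation when it is trivial.

\section{The dilation norm}

\begin{definition}\label{def-dilation}
For self-adjoint controlled operators $A,B$ on a module $H$, write $A\preceq B$ if $B-A=S^*S$ for a controlled operator $S$ from $H$ to some module.
The \emph{dilation norm} of a controlled operator $T\colon H\to H'$ is
\[\norm T_d=\inf\{C>0\mid T^*T\preceq C^2\}\in[0,\infty].\]
\end{definition}

Taking direct sums of modules shows that inequalities for $\preceq$ can be added, so that $\preceq$ is transitive.
Also, $A\preceq B$ implies $T^*AT\preceq T^*BT$ for every controlled $T$.
Clearly $\norm T\leq\norm T_d$.
The computations in the next lemma are the usual ones for the seminorm attached to a cone of sums of squares, compare \cite{Cim09,Oza13}.

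\begin{lemma}\label{lem-norm}
Let $T\colon H\to H'$ be controlled and let $C>0$.
\begin{enumerate}[(i)]
\item We have $T^*T\preceq C^2$ if and only if $T=CW^*V$ for controlled isometries $V\colon H\to H''$ and $W\colon H'\to H''$.
In particular, $\norm{T^*}_d=\norm T_d$.
\item The dilation norm is homogeneous, subadditive and submultiplicative.
\item We have $\norm{T^*T}_d=\norm T_d^2$, where both sides may be infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}[(i)]
\item If $C^2-T^*T=S^*S$, let $V\xi=C^{-1}(T\xi,S\xi)$ and $W\eta=(\eta,0)$.
Conversely, if $T=CW^*V$, take $S=C(1-WW^*)V$.
\item Homogeneity is clear.
Suppose $T_k^*T_k\preceq C_k^2$ for $k=1,2$.
Then $(T_1T_2)^*T_1T_2\preceq C_1^2T_2^*T_2\preceq C_1^2C_2^2$.
For $t=C_2/C_1$ we have
\[(T_1+T_2)^*(T_1+T_2)\preceq(1+t)T_1^*T_1+(1+t^{-1})T_2^*T_2\preceq(C_1+C_2)^2,\]
where the first difference is $S^*S$ for $S=t^{1/2}T_1-t^{-1/2}T_2$.
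\item One inequality follows from (i) and (ii).
For the other, let $A=T^*T$ and suppose $A^2\preceq C^2$.
Then $2C(C-A)=(C-A)^2+(C^2-A^2)\succeq0$, so $\norm T_d^2\leq C$.\qedhere
\end{enumerate}
\end{proof}

Controlled partial isometries have dilation norm at most $1$.
Hence $\norm{VTV^*}_d=\norm T_d$ for every controlled isometry $V$.
The following observation is Winkel's argument for operators in blocks \cite[Lemma 6.3]{Win21}.

\begin{lemma}\label{lem-blocks}
Let $T$ be controlled, and suppose that $T^*T$ belongs to a $C^*$-algebra consisting of controlled operators.
Then $\norm T_d=\norm T$.
\end{lemma}
\begin{proof}
We may add the identity to this $C^*$-algebra.
It then contains $S=(\norm T^2-T^*T)^{1/2}$.
\end{proof}

\begin{definition}
Let $B^*_d(X;H)^\Gamma$ be the completion, for $\norm\cdot_d$, of the controlled operators on $H$ that have finite dilation norm.
Let $C^*_d(X;H)^\Gamma$ be the closure of those that are locally compact.
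For a closed invariant set $Y$, let $C^*_d(Y\subseteq X;H)^\Gamma$ be the closure of those that are locally compact and \emph{supported near $Y$}, meaning that $T=1_{N_r(Y)}T1_{N_r(Y)}$ for some $r$.
We omit $H$ when $H=\H_X$.
\end{definition}

By Lemma \ref{lem-norm}, the first of these is a unital $C^*$-algebra, and the other two are closed ideals in it.
The last one is zero if $Y$ is empty.
Conjugation by a controlled isometry $H\to H'$ embeds each of the three algebras for $H$ into the corresponding algebra for $H'$.

\begin{lemma}\label{lem-positive}
Let $K\colon H\to H'$ be controlled with $\norm{K^*K}_d<\infty$.
Then $K^*K$ is a positive element of $B^*_d(X;H)^\Gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-norm}(iii), we can regard $K$ as an element of $B^*_d(X;H\oplus H')^\Gamma$.
So $K^*K$ is positive in this algebra, which contains $B^*_d(X;H)^\Gamma$ as a $C^*$-subalgebra.
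\end{proof}

\begin{proposition}\label{prop-universal}
We have $\norm T_{\max}\leq\norm T_d$ for all $T\in\C[X]^\Gamma$.
Consequently, there is a canonical $*$-homomorphism from $C^*_d(X)^\Gamma$ to every $C^*$-completion of $\C[X]^\Gamma$.
If the dilation norm is finite on all of $\C[X]^\Gamma$, it equals the maximal norm.
\end{proposition}
\begin{proof}
Suppose $C^2-T^*T=S^*S$.
Since $\H_X$ is absorbing, we may assume that $S$ maps $\H_X$ to itself.
Then $ST^*\in\C[X]^\Gamma$ and
\[C^2TT^*-(TT^*)^2=(ST^*)^*(ST^*).\]
For any $*$-representation $\pi$, the positive operator $b=\pi(T)\pi(T)^*$ therefore satisfies $b^2\leq C^2b$.
This gives $\norm{\pi(T)}\leq C$, and proves the first two statements.
If $\norm\cdot_d$ is finite on $\C[X]^\Gamma$, it is a $C^*$-norm on this algebra, so it is at most the maximal norm.
\end{proof}

\begin{lemma}\label{lem-functorial}
An equivariant Borel coarse map $\phi\colon X\to X'$ induces a $*$-homomorphism $C^*_d(X)^\Gamma\to C^*_d(X')^\Gamma$.
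\end{lemma}
\begin{proof}
Every module over $X$ becomes a module over $X'$ if we let $f$ act as $f\circ\phi$.
Since $\phi$ is coarse, controlled operators remain controlled and locally compact operators remain locally compact.
In particular, dilation norms do not increase.
Now conjugate by a controlled isometry $\H_X\to\H_{X'}$.
\end{proof}

\section{Spaces of bounded geometry}

\begin{definition}\label{def-bg}
The space $X$ has \emph{bounded geometry} if there are $c>0$ and a function $N$ such that, for all $R$, every ball of radius $R$ is covered by $N(R)$ balls of radius $c$.
\end{definition}

This holds if $X$ has a coarsely dense, uniformly locally finite subset, which is the assumption in \cite{SS21}.
It passes to subspaces after doubling $c$.

Such a subset cannot always be chosen invariant, because the orbits may become arbitrarily crowded, as they do in a cusp.
We use a measure instead.
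Without the group action, the next lemma is contained in \cite[Proposition 3.7]{Win21}.

\begin{lemma}\label{lem-measure}
Let $X$ have bounded geometry.
There is an invariant measure $\mu$, carried by a countable invariant set $Z$, such that $\mu(B(x,4c))\geq1$ and $\mu(B(x,R))\leq N(R)$ for all $x\in X$ and $R>0$.
\end{lemma}
\begin{proof}
Choose a maximal family of orbits whose pairwise distances exceed $2c$, and let $Z$ be their union.
It is countable because $X$ is separable.
Give $z\in Z$ the mass $\mu(z)=1/\#(\Gamma z\cap B(z,2c))$.
This is constant on orbits, and $B(z,2c)$ meets no other orbit of the family, so $\mu(B(z,2c))=1$.
By maximality, every ball of radius $4c$ contains such a ball $B(z,2c)$.
Every ball of radius $c$ either misses $Z$ or lies in such a ball, so it has measure at most $1$.
\end{proof}

\begin{proposition}\label{prop-estimate}
Let $X$ have bounded geometry, and let $T\colon H\to H'$ be controlled with propagation at most $R$.
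Then $\norm T_d\leq N(R+4c)^{1/2}\norm T$.
\end{proposition}
\begin{proof}
Let $m(x)=\mu(B(x,4c))\geq1$.
For $z\in Z$, put $\phi_z=m^{-1/2}1_{B(z,4c)}$ and $P_z=1_{B(z,R+4c)}$.
Then $\sum_z\mu(z)\phi_z^2=1$ and $\phi_zT=\phi_zTP_z$.
Regard $\ell^2(Z;H)$ and $\ell^2(Z;H')$ as modules, with functions acting on the values and $\Gamma$ acting diagonally.
Define
\[V\xi=(\mu(z)^{1/2}P_z\xi)_{z\in Z},\qquad W\eta=(\mu(z)^{1/2}\phi_z\eta)_{z\in Z},\qquad \widetilde T=\bigoplus_{z\in Z}\phi_zTP_z.\]
These operators are controlled, $W$ is an isometry, and $T=W^*\widetilde TV$.

The operator $V^*V$ is multiplication by the invariant function $x\mapsto\mu(B(x,R+4c))$.
By Lemma \ref{lem-blocks}, applied to the bounded invariant Borel functions, $\norm V_d\leq N(R+4c)^{1/2}$.
The operator $\widetilde T^*\widetilde T$ lies in the $C^*$-algebra of equivariant elements of $\prod_z\mathcal B(P_zH)$, all of which have propagation at most $2(R+4c)$.
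So $\norm{\widetilde T}_d=\norm{\widetilde T}\leq\norm T$ by the same lemma.
Submultiplicativity gives the result.
\end{proof}

For comparison, the bound of \cite[Lemma 2.19]{GXY23} needs the hypotheses of that paper and involves the fourth power of the volume growth.
Finiteness of the maximal norm for free actions is also stated in \cite[Proposition 2.4]{SS21}.

\normformula
\begin{proof}
Combine Propositions \ref{prop-estimate} and \ref{prop-universal}.
\end{proof}

\section{Subspaces}

The proof in \cite{SS21} extends representations from the Roe algebra of a subspace to that of the whole space.
The same is done in \cite[Section 8]{Win21} for coarsely dense subsets, without a group action.
With the dilation norm, no representations have to be constructed.

\begin{lemma}\label{lem-same-norm}
Let $Y\subseteq X$ be non-empty, closed and invariant, and let $T$ be a controlled operator on $\H_Y$.
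The dilation norm of $T$ is the same over $Y$ as over $X$.
\end{lemma}
\begin{proof}
Modules over $Y$ are modules over $X$, so the norm over $X$ is at most the norm over $Y$.
Conversely, suppose $C^2-T^*T=S^*S$, where $S\colon\H_Y\to H$ is a controlled operator into a module over $X$.
If $S$ has propagation at most $r$, then $S=1_{N_r(Y)}S$.
Let $V\colon H\to\H_Y$ be as in Lemma \ref{lem-absorb}.
Then $VS$ is a controlled operator on $\H_Y$, and $(VS)^*(VS)=S^*S$.
\end{proof}

\subspaces
\begin{proof}
Write $J=C^*_d(Y\subseteq X)^\Gamma$.
The map induced by the inclusion is $T\mapsto VTV^*$ for a controlled isometry $V\colon\H_Y\to\H_X$.
By Lemma \ref{lem-same-norm}, it embeds $C^*_d(Y)^\Gamma$ isometrically in $J$.
The projection $p=VV^*$ is a multiplier of $J$, and the image is contained in $pJp$.

Let $T$ be a locally compact controlled operator on $\H_X$ with $\norm T_d<\infty$ and $T=1_{N_r(Y)}T1_{N_r(Y)}$.
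Such operators are dense in $J$.
We have $pTp=V(V^*TV)V^*$, and $V^*TV$ lies in $C^*_d(Y)^\Gamma$ by Lemma \ref{lem-same-norm}.
So the image is all of $pJp$.

By Lemma \ref{lem-absorb} there is a controlled $W\colon\H_X\to\H_Y$ with $W^*W=1_{N_r(Y)}$.
Then $VWT\in J$ and
\[T^*T=(VWT)^*p(VWT).\]
Hence the closed ideal spanned by $JpJ$ contains $T^*T$, and therefore contains $T$.
This shows that the corner is full.
The inclusion of a full corner in any $C^*$-algebra is an isomorphism in $K$-theory, see \cite{Exe93} or \cite[Section 2.7]{WY20}.
The last statement follows from Theorem \ref{thm-norm}, applied to $X$ and to $Y$.
\end{proof}

\section{Functional calculus}\label{sec-calculus}

Let $M$ be a complete connected Riemannian manifold with a proper isometric action of $\Gamma$.
Let $D$ be an invariant symmetric operator of Dirac type on an equivariant Hermitian bundle $E$, and let $H=L^2(E)$.
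We use the following standard consequences of completeness, see \cite{Che73} and \cite[Chapter 10]{HR00}.
The operator $D$ is essentially self-adjoint on the compactly supported smooth sections.
The unitary $e^{itD}$ has propagation at most $|t|$.
For $f\in C_0(\R)$, the operator $f(D)$ is locally compact.

\begin{definition}
Let $\W$ be the $*$-algebra of functions $f(x)=\int k(t)e^{itx}\,dt$ with $k\in L^1(\R)$ compactly supported.
Let $\W_\infty\subseteq\W$ consist of the functions for which $k$ is smooth.
\end{definition}

Thus $\W_\infty$ consists of the Schwartz functions with compactly supported Fourier transform.
It is stable under multiplication by $x$, and it is dense in the Schwartz space and in $C_0(\R)$.
For $f\in\W$, the operator $f(D)=\int k(t)e^{itD}\,dt$ belongs to $\C[M;H]^\Gamma$.
This integral converges only strongly, so an arbitrary representation cannot be moved inside it.
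Instead, we read it as a product of two isometries.

\begin{proposition}\label{prop-calculus}
We have $\norm{f(D)}_d\leq\norm f_\infty$ for all $f\in\W$.
So $f\mapsto f(D)$ extends uniquely to a $*$-homomorphism
\[\Phi\colon C_0(\R)\to C^*_d(M;H)^\Gamma.\]
\end{proposition}
\begin{proof}
Suppose first that $\norm k_1=1$.
Write $k=\overline ab$, where $|a|=|b|=|k|^{1/2}$.
The space $L^2(\R;H)$ is a module, with functions and $\Gamma$ acting on the values.
Define $V,W\colon H\to L^2(\R;H)$ by
\[(V\xi)(t)=b(t)e^{itD}\xi,\qquad (W\xi)(t)=a(t)\xi.\]
Both are equivariant isometries.
They have finite propagation because $k$ has compact support, and $f(D)=W^*V$.
By Lemma \ref{lem-norm}(i) and scaling, $\norm{f(D)}_d\leq\norm k_1$ for all $f\in\W$.

Hence $k\mapsto f(D)$ extends to a $*$-homomorphism from the convolution algebra $L^1(\R)$ to $C^*_d(M;H)^\Gamma$.
It factors through the enveloping $C^*$-algebra of $L^1(\R)$, which is identified with $C_0(\R)$ by $k\mapsto f$.
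\end{proof}

The proof of vanishing in \cite{GXY23} goes through the regularity of $D$ on a Hilbert module.
We will not need regularity, but it too holds without geometric hypotheses.
Let $A$ be either $C^*_d(M;H)^\Gamma$, or the closure of $\C[M;H]^\Gamma$ in a $C^*$-completion of $\C[M]^\Gamma$, into which it is mapped by a controlled isometry.
Let $A_0$ be the algebra of operators on $H$ that was completed to obtain $A$.
Let $\mathcal D$ consist of the $T\in A_0$ such that, for all $j$, the range of $T$ lies in the domain of $D^j$ and $D^jT\in A_0$.
This is a right ideal of $A_0$.
Its closure $\overline{\mathcal D}$ is a Hilbert $A$-module with $\langle a,b\rangle=a^*b$.

\begin{corollary}
The operator $T\mapsto DT$ on $\mathcal D$ is closable in $\overline{\mathcal D}$, and its closure is self-adjoint and regular.
\end{corollary}
\begin{proof}
The operator is symmetric, so by \cite[Proposition 4.1]{KL12} it suffices to show that $D\pm i$ have dense range.
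By Propositions \ref{prop-calculus} and \ref{prop-universal}, we have $\norm{f(D)}_A\leq\norm f_\infty$ for $f\in\W$.

Let $T\in\mathcal D$ and $\epsilon>0$.
Choose $k\geq0$ with integral $1$ and support in $[-\epsilon,\epsilon]$, and let $f\in\W$ be the corresponding function.
Then $1-f(x)=xg(x)$, where
\[g(x)=-i\int k(t)\int_0^te^{isx}\,ds\,dt.\]
We have $g\in\W$ and $\norm g_\infty\leq\epsilon$, so
\[\norm{T-f(D)T}_A=\norm{g(D)DT}_A\leq\epsilon\norm{DT}_A.\]
Multiplication by $x\pm i$ is an automorphism of the Schwartz space, so there are $h_j\in\W_\infty$ with $(x\pm i)h_j\to f$ uniformly.
Then $h_j(D)T\in\mathcal D$, and $(D\pm i)h_j(D)T\to f(D)T$ in $A$.
As $\epsilon$ was arbitrary, $T$ lies in the closure of the range.
\end{proof}

The index is now defined by the usual recipe, as in \cite{HR00,WY20}.
Choose an odd real function $\chi$ with limits $\pm1$ at $\pm\infty$ and with $\chi'\in\W_\infty$.
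Its distributional Fourier transform has compact support.
So $\chi(D)$ is controlled, $1-\chi^2\in\W_\infty$ and $\chi\W_\infty\subseteq\W_\infty$.
By Proposition \ref{prop-calculus} and Lemma \ref{lem-norm}(iii), the operator $\chi(D)$ has finite dilation norm, and by density of $\W_\infty$ we get
\begin{equation}\label{eq-multiplier}
\chi(D)\Phi(f)=\Phi(f)\chi(D)=\Phi(\chi f)\qquad\text{for all }f\in C_0(\R).
\end{equation}
The image of $\chi(D)$ in $B^*_d(M;H)^\Gamma/C^*_d(M;H)^\Gamma$ is a self-adjoint unitary, which does not depend on $\chi$.
It is odd if $E$ is graded and $D$ is odd.

\begin{definition}
Apply the boundary map to this self-adjoint unitary, and then conjugate by a controlled isometry $H\to\H_M$.
The resulting class is the \emph{index} $\ind(D)\in K_*(C^*_d(M)^\Gamma)$.
It has degree $0$ in the graded case and degree $1$ in the ungraded case.
The index in a $C^*$-completion of $\C[M]^\Gamma$ is its image under the map of Proposition \ref{prop-universal}.
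\end{definition}

The reduced and maximal higher indices are defined from the same operator $\chi(D)$ by the same boundary map, so this agrees with them.

\section{Scalar curvature}

A bound $D^2\geq c$ on $H$ does not by itself give information about other representations.
A Weitzenb\"ock formula does, because it expresses $D^2-c$ as a square of an operator that does not enlarge supports.

\begin{proposition}\label{prop-gap}
Suppose that $D^2=Q^*Q+\mathcal R$, where $Q$ is an invariant first order differential operator from $E$ to an equivariant Hermitian bundle $E'$, and $\mathcal R$ is a self-adjoint bundle endomorphism.
Suppose that $\mathcal R\geq c>0$ outside a closed invariant set $Y$, which may be empty.
Then
\[\Phi(f)\in C^*_d(Y\subseteq M;H)^\Gamma\qquad\text{for all }f\in C_0((-\sqrt c,\sqrt c)).\]
\end{proposition}
\begin{proof}
For a smooth section $v$ of $E$, put
\[Lv=\bigl(Qv,(\mathcal R-c)_+^{1/2}v\bigr),\]
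where the subscript denotes the positive part.
If $v$ has compact support and vanishes on $Y$, integration by parts gives
\begin{equation}\label{eq-weitzenboeck}
\norm{Lv}^2=\norm{Dv}^2-c\norm v^2.
\end{equation}

Let $h\in\W_\infty$, and let $h(D)$ have propagation at most $r$.
Put $P=1-1_{N_{r+1}(Y)}$, so that $P=1$ if $Y$ is empty.
For $\xi\in H$, the section $u=h(D)P\xi$ lies in the domain of every power of $D$.
It is therefore smooth, by elliptic regularity, and it vanishes near $Y$.
We claim that \eqref{eq-weitzenboeck} holds for $u$.

By completeness, there are $\phi_j\in C_c^\infty(M)$ with $0\leq\phi_j\leq1$ and $\norm{d\phi_j}_\infty\to0$ that are eventually equal to $1$ on any given compact set.
Then $\phi_ju\to u$ and $D(\phi_ju)\to Du$ in $H$.
Applying \eqref{eq-weitzenboeck} to $(\phi_j-\phi_l)u$ shows that $L(\phi_ju)$ is a Cauchy sequence in $L^2$.
On each compact set it is eventually equal to $Lu$.
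So $Lu$ is square integrable and is the limit of this sequence, and the claim follows.

It follows that
\[K=Lh(D)P\colon H\to L^2(E')\oplus H\]
is a bounded operator, and that
\[K^*K=PF(D)P,\qquad\text{where }F(x)=(x^2-c)|h(x)|^2\in\W_\infty.\]
The operator $K$ is equivariant, and it has propagation at most $r$ because $L$ does not enlarge supports.
By Proposition \ref{prop-calculus} we have $\norm{K^*K}_d<\infty$.
So $PF(D)P$ is positive in $C^*_d(M;H)^\Gamma$, by Lemma \ref{lem-positive}.

Let $q$ be the quotient map of $C^*_d(M;H)^\Gamma$ by the ideal $C^*_d(Y\subseteq M;H)^\Gamma$.
The operator $F(D)-PF(D)P$ is locally compact, is supported near $Y$ and has finite dilation norm, so it lies in this ideal.
Hence $q\Phi(F)\geq0$.
The kernel of $q\Phi$ is $C_0(\R\setminus\Sigma)$ for some closed set $\Sigma$, and $q\Phi$ embeds $C_0(\Sigma)$ in the quotient.
We conclude that $(x^2-c)|h(x)|^2\geq0$ for all $x\in\Sigma$ and all $h\in\W_\infty$.
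For each $x$ we can choose $h$ with $h(x)\neq0$.
So $\Sigma$ does not meet $(-\sqrt c,\sqrt c)$, as required.
\end{proof}

\vanishing
\begin{proof}
We treat both parts at once, with $Y=\emptyset$ in part (i).
By the Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\Sc$, Proposition \ref{prop-gap} applies for some $c>0$.
Write $J=C^*_d(Y\subseteq M;H)^\Gamma$.
Choose an odd continuous real function $\chi_0$ that equals $1$ on $[\sqrt c,\infty)$, and put
\[G=\chi(D)+\Phi(\chi_0-\chi)\in B^*_d(M;H)^\Gamma.\]
This element is self-adjoint, is odd in the graded case, and equals $\chi(D)$ modulo $C^*_d(M;H)^\Gamma$.
By \eqref{eq-multiplier} and Proposition \ref{prop-gap},
\[G^2-1=\Phi(\chi_0^2-1)\in J.\]
So the self-adjoint unitary that defines the index lifts to a self-adjoint unitary in $B^*_d(M;H)^\Gamma/J$.
By naturality of the boundary map, $\ind(D)$ lies in the image of $K_n(J)$.

In part (i) we have $J=0$, so $\ind(D)=0$.
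In part (ii), the isometry $H\to\H_M$ carries $J$ into $C^*_d(Y\subseteq M)^\Gamma$, and Theorem \ref{thm-subspace} finishes the proof.
\end{proof}

In applications, one often fixes a reference space of bounded geometry and has no control over the metric to be obstructed.
The theorem covers this case.

\begin{corollary}
Let $M$ be as in Theorem \ref{thm-vanishing}(i), and let $\phi\colon M\to X$ be an equivariant Borel coarse map to a space of bounded geometry.
Then the image of $\ind(D)$ in $K_n(C^*_{\max}(X)^\Gamma)$ is zero.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm-vanishing} with Lemma \ref{lem-functorial} and Theorem \ref{thm-norm}.
\end{proof}

\begin{remark}
Pointwise positivity of the scalar curvature can be weakened.
Let $w>0$ be an invariant smooth function and put $Qv=\nabla v-d\log w\otimes v$.
Integration by parts gives $Q^*Q=\nabla^*\nabla-w^{-1}\Delta w$, where $\Delta$ is the non-negative Laplacian.
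So Theorem \ref{thm-vanishing} remains true, with the same proof, when $\Sc$ is replaced by $\Sc+4w^{-1}\Delta w$.
\end{remark}

\section{Spaces without a maximal norm}

In this section $\Gamma$ is trivial.
We use a theorem of Marcus, Spielman and Srivastava \cite{MSS15}: the edges of every finite bipartite $k$-regular graph, $k\geq3$, can be given signs such that the signed adjacency matrix has norm at most $2\sqrt{k-1}$.
We also use that operators of bounded propagation on a graph of large girth multiply as they would on a tree, as in the lifting maps of \cite{GWY08,WY12}.

\begin{proposition}\label{prop-graph}
There are a connected locally finite graph $X$ and an operator $T\in\C[X]$ of propagation $1$ with $\norm T\leq1$ and $\norm T_{\max}=\infty$.
\end{proposition}
\begin{proof}
Choose finite connected bipartite $k_j$-regular graphs $G_j$ whose girth tends to infinity, such that $k_j\geq3$ and every integer $k\geq3$ occurs infinitely often among the $k_j$.
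Suitable finite covers of complete bipartite graphs will do.
Let $X$ be obtained from the ray $\N$ by joining each vertex $j$ to one vertex $o_j$ of $G_j$.
Choose signs on each $G_j$ as above.
Let $A_j$ and $A_j'$ be the unsigned and signed adjacency matrices, and let $e$ be a rank one projection on $\ell^2(\N)$.
On $\H_X=\ell^2(X)\otimes\ell^2(\N)$, put
\[T=\bigoplus_j\frac1{2\sqrt{k_j}}A_j'\otimes e,\]
extended by zero on the ray.
This is a locally compact contraction of propagation $1$.

Fix $k$, and from now on consider only the $j$ with $k_j=k$.
For $x,y\in G_j$, let $\sigma(x,y)$ be the product of the signs along the shortest path from $x$ to $y$ if that path is unique, and $0$ otherwise.
For $a\in\C[X]$, let $\theta_j(a)$ be the operator on $\ell^2(G_j)\otimes\ell^2(\N)$ with matrix entries $\sigma(x,y)a_{xy}$.
The map $\theta_j$ is linear and preserves adjoints.

Let $a,b$ have propagation at most $R\in\N$.
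Balls of radius $R$ in $G_j$ have at most $(k+1)^R$ points, so the Schur test gives $\norm{\theta_j(a)}\leq(k+1)^R\norm a$.
Suppose that the girth of $G_j$ exceeds $4R$.
Then a closed walk of length at most $4R$ uses each edge an even number of times.
So $\sigma(x,z)=\sigma(x,y)\sigma(y,z)$ whenever $d(x,y)\leq R$ and $d(y,z)\leq R$.
If $z\in G_j$ lies outside $B(o_j,R)$, then $B(z,R)\subseteq G_j$.
Therefore $\theta_j(ab)$ and $\theta_j(a)\theta_j(b)$ agree on the vectors that vanish on $B(o_j,R)$.

Form the ultraproduct of the spaces $\ell^2(G_j)\otimes\ell^2(\N)$ along a free ultrafilter $\omega$.
Let $\mathcal K$ be the closed subspace of classes $(\xi_j)$ such that $\lim_\omega\norm{1_{B(o_j,R)}\xi_j}=0$ for every $R$.
Each operator $\pi(a)=(\theta_j(a))_j$ preserves $\mathcal K$, by finite propagation.
By the previous paragraph, $\pi$ is a $*$-representation of $\C[X]$ on $\mathcal K$.

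We have $\theta_j(T)=(2\sqrt k)^{-1}A_j\otimes e$.
Since $\#G_j\to\infty$, the normalised constant functions with values in the range of $e$ define a unit vector in $\mathcal K$.
It is an eigenvector of $\pi(T)$ with eigenvalue $\sqrt k/2$.
As $k$ was arbitrary, $\norm T_{\max}=\infty$.
\end{proof}

\nomax
\begin{proof}
Let $X$ be the graph of Proposition \ref{prop-graph}.
For each vertex take a unit sphere, with one very small disc removed for each incident edge, and for each edge glue in a thin tube of length $1$, respecting orientations.
After smoothing, this gives a complete connected oriented surface $(\Sigma,g)$ that is quasi-isometric to $X$.

Let $M=\Sigma\times S^2$ with the metric $g+w^2g_{S^2}$, where $w$ is a positive smooth function on $\Sigma$.
This manifold is complete and spin, and the warped product formula gives
\[w^2\Sc_M=2+w^2\Sc_\Sigma+4w\Delta w-2|dw|^2.\]
Take $w=\sum_i\epsilon_i\psi_i$, where $(\psi_i)$ is a locally finite partition of unity with compact supports.
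If the constants $\epsilon_i>0$ decrease fast enough, the functions $w(1+|\Sc_\Sigma|)$, $|dw|$ and $|\Delta w|$ are all at most $\frac1{10}$.
Then $w^2\Sc_M\geq1$, and so $\Sc_M\geq1$.

The fibres $S^2$ have bounded diameter.
Cutting each tube in the middle therefore gives a Borel quasi-isometry $M\to X$ for which the preimage of every vertex has non-empty interior.
Decomposing $\H_M$ along these preimages identifies it with $\ell^2(X)\otimes\ell^2(\N)$.
This identification respects finite propagation and local compactness, so $\C[M]\cong\C[X]$.
\end{proof}

For this manifold, Theorem \ref{thm-vanishing} gives vanishing in every $C^*$-completion, although there is no largest one.
We have only shown that the dilation norm agrees with the maximal norm when the former is finite everywhere, which leaves the following question.

\begin{question}
Does $\norm T_{\max}=\norm T_d$ hold in $[0,\infty]$ for every proper metric space $X$ and every $T\in\C[X]$?
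\end{question}

\end{document}
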